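# A short proof that logarithmic confinement of concentrated vorticity is optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donati proved that for the Euler and gSQG equations, vorticity starting within distance $\varepsilon$ of a point-vortex configuration can leave the $\varepsilon^\beta$-neighbourhood of the point-vortex motion in time $O(|\ln\varepsilon|)$. We derive his three main theorems, with his constants, from one differential inequality. The proof uses only Taylor's formula and linear algebra. It also gives more: every $\beta\in(0,1)$, escape to a fixed distance, and examples with data of the natural size $\|\omega_0\|_\infty=O(\varepsilon^{-2})$.

## 1. Introduction

### Setting

Write $x^\perp=(-x_2,x_1)$ and $K(x)=C_\alpha x^\perp/|x|^{\alpha+1}$, where $C_\alpha>0$ and $C_1=1/(2\pi)$. We study

$$
\partial_t\omega+\operatorname{div}(u\omega)=0,\qquad u(x,t)=\int_\Omega\big(K(x-y)+R(x,y)\big)\,\omega(y,t)\,dy \tag{1}
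$$

in two settings.

- **The plane.** Here $\Omega=\mathbb R^2$, $R=0$ and $1\le\alpha<2$. The case $\alpha=1$ is the Euler equation and $\alpha>1$ is gSQG.
- **Euler in a smooth, bounded, simply connected domain.** Here $\alpha=1$ and $R=\nabla_x^\perp\gamma$, where $\frac1{2\pi}\ln|x-y|+\gamma(x,y)$ is the Dirichlet Green function of $\Delta$. The function $\gamma$ is smooth on $\Omega\times\Omega$.

A *solution* is a distributional solution $\omega\in L^\infty_{\rm loc}([0,\infty);L^1\cap L^\infty)$ that is weakly continuous in time and satisfies $\|\omega(t)\|_1\le\|\omega_0\|_1$. Uniqueness is not assumed. This class contains the Yudovich solutions and the global gSQG solutions of [GR, Theorem 2.6]. It also contains the solutions treated in [D1], where each blob keeps its sign and its mass.

Given intensities $a_1,\dots,a_N\neq0$, the point-vortex system is

$$
\dot z_i=f_i(z):=\sum_{j=1}^N H_{ij}(z_i,z_j),\qquad
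H_{ij}(x,y)=\begin{cases}a_j\big(K(x-y)+R(x,y)\big),&j\ne i,\\ a_iR(x,y),&j=i.\end{cases}
$$

Fix a global collision-free solution $z_i(t)$, and write $z_i=z_i(0)$. For $\nu\ge2$, call $\omega_0=\sum_i\omega_{0,i}$ an *$(\varepsilon,\nu)$-datum* if each $\omega_{0,i}$ has one sign and

$$
\operatorname{supp}\omega_{0,i}\subset D(z_i,\varepsilon),\qquad \int\omega_{0,i}=a_i,\qquad |\omega_0|\le C\varepsilon^{-\nu},
$$

with $C$ independent of $\varepsilon$. A smaller $\nu$ is a stronger requirement, and $\nu=2$ is the least possible value. The exit time of a solution is

$$
\tau(\delta)=\sup\Big\{t\ge0:\ \operatorname{supp}\omega(s)\subset\bigcup_iD(z_i(s),\delta)\ \text{ for all } s\in[0,t]\Big\}.
$$

### Known results

For vortices that stay uniformly separated, Buttà and Marchioro [BM] proved $\tau(\varepsilon^\beta)\ge\xi_0|\ln\varepsilon|$ for the Euler equation when $\beta<1/2$. Cavallaro, Garra and Marchioro [CGM] proved the same bound for gSQG when $\nu=2$ and $\beta<\frac{4-2\alpha}{5-\alpha}$. Donati showed that the logarithm cannot be improved.

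**Theorem A** (Donati [D1, Theorems 2.3, 2.6 and 2.8]). *In each case below there are a configuration, an exponent $\nu\geq2$ and a number $\beta_0<\frac{4-2\alpha}{5-\alpha}$ with the following property. For $\beta\in(\beta_0,1)$, $\xi>(1-\beta)/\lambda$ and all small $\varepsilon$, there is an $(\varepsilon,\nu)$-datum all of whose solutions satisfy $\tau(\varepsilon^\beta)\le\xi|\ln\varepsilon|$.*

1. *The plane, with any $\alpha\in[1,2)$, $N=3$ and $\lambda=C_\alpha(2-2^{-\alpha})\sqrt\alpha$. For Euler, $\lambda=3/(4\pi)$.*
2. *A suitable smooth bounded domain, with $N=1$, $\nu=4$ and $\lambda=\sqrt3/(2\pi)$.*

In the plane, the estimates of [D1, Appendix C] require $\nu>4$ for three vortices. They reach $\nu=4$ with seven vortices when $\alpha$ is near $1$, and there is numerical evidence that $\nu=4$ is possible for all $\alpha$ with nine vortices.

I know of no other proof of Theorem A. Later work gives longer confinement near special vortex crystals [D2], and long-time or global concentration of nearly radial blobs [M, CW].

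### What is new

Call a configuration *steady* if $z_i(t)=z_i+tU$ for a fixed vector $U$, with $U=0$ in a bounded domain. Put

$$
A=Df(z),\qquad S_i=\sum_jD_xH_{ij}(z_i,z_j),\qquad \kappa=\max_i\max_{|h|=1}h\cdot S_ih .
$$

Thus $A$ is the linearised point-vortex system, and $\kappa$ is the largest strain rate felt by a vortex.

**Theorem 1.** *Suppose the configuration is steady and $A$ has an eigenvalue with real part $\lambda>0$. Let $\nu\ge2$ satisfy $\nu\lambda>2\kappa$, and let $0<\mu<\lambda$. Then there are $L\ge1$ and $\delta_0>0$ such that, for every $\varepsilon\in(0,\delta_0]$, there is a smooth $(\varepsilon,\nu)$-datum all of whose solutions satisfy*

$$
\tau(\delta)\le\frac1\mu\ln\frac{L\delta}{\varepsilon}\qquad\text{for all }\delta\in[\varepsilon,\delta_0]. \tag{2}
$$

**Theorem 2.** *Theorem 1 applies in the following cases.*

| | Configuration | $\lambda$ | $\nu$ |
|---|---|---|---|
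| (a) | Donati's three stationary vortices in the plane, $1\le\alpha<2$ | $C_\alpha(2-2^{-\alpha})\sqrt\alpha$ | $3$ |
| (b) | One stationary vortex in an explicit bounded analytic domain | $\sqrt3/(2\pi)$ | $2$ |
| (c) | Three translating vortices in the plane, $1\le\alpha<2$ | $\frac32(\alpha+1)C_\alpha$ | $2$ |

*In each case, for every $\beta\in(0,1)$, every $\xi>(1-\beta)/\lambda$ and all small $\varepsilon$, there is a smooth $(\varepsilon,\nu)$-datum all of whose solutions satisfy $\tau(\varepsilon^\beta)\le\xi|\ln\varepsilon|$.*

The last assertion follows from (2) by taking $\delta=\varepsilon^\beta$ and $(1-\beta)/\xi<\mu<\lambda$.

Cases (a) and (b) give all of Theorem A, with $\beta_0=0$ and smaller $\nu$. Case (c) is an addition: it shows that the logarithmic bound in the plane is optimal already for $\nu=2$, the class in which [CGM] state it. Taking $\delta=\delta_0$ in (2) gives escape to a distance independent of $\varepsilon$.

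### The simplification

The proof in [D1] first obtains an escaping point-vortex orbit from an invariant manifold theorem with sharp asymptotic rates. It then shows that the blobs follow this orbit, using two successive Gronwall estimates whose exponents must be balanced against the escape time. The bounded domain requires Schwarz–Christoffel maps, a smoothing argument and estimates from [DI].

None of these steps is needed here, because we never compare the solution with an escaping orbit. Let $b$ be the displacement of the centres of the blobs, and $I$ the sum of their variances. For a suitable symmetric matrix $Q$ we show that

$$
V=b\cdot Qb-(\varepsilon e^{\mu t})^{2-\nu}I
$$

satisfies $\dot V\ge2\mu V$ as long as the vorticity is confined. Confinement also gives $V=O(\delta^2)$, so it cannot last. For $\nu=2$ the functional is simply $b\cdot Qb-I$.

The form $Q$ comes from Lyapunov's proof of instability for ordinary differential equations [L], and subtracting $I$ is a cone argument in the style of Chetaev [C]. The identities for $\dot b$ and $\dot I$ are classical [MP]. They are also used in [D1], as is the bound on $\dot I$ by the strain. We prove all of these facts below.

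## 2. Proof of Theorem 1

Constants $C$, and those implicit in $O(\cdot)$, do not depend on $\varepsilon$, $\delta$, $t$ or the solution.

### Step 1. The quadratic form and the datum

Increasing $\mu$ strengthens (2). So we may assume that $\eta:=\nu\mu-2\kappa>0$ and $0<\lambda-\mu\le\frac14$. We may also assume that $2\mu$ is not one of the finitely many eigenvalues of the map $X\mapsto A^\top X+XA$ on real symmetric matrices. Then there is a real symmetric $Q$ with

$$
A^\top Q+QA=2\mu Q+\mathrm{Id}. \tag{3}
$$

Let $v$ be a unit complex eigenvector of $A$ whose eigenvalue has real part $\lambda$. By (3), $2(\lambda-\mu)\,\bar v^\top Qv=1$. Hence

$$
\operatorname{Re}v\cdot Q\operatorname{Re}v+\operatorname{Im}v\cdot Q\operatorname{Im}v=\bar v^\top Qv\ge2 .
$$

So there is $p=(p_1,\dots,p_N)\in(\mathbb R^2)^N$ with $|p|\le1$ and $p\cdot Qp\ge1$.

Set $L=3\sqrt{N\|Q\|}\geq 3$. Take $\delta_0\le1/L$ so small that the closed discs $\overline D(z_i,2\delta_0)$ are disjoint and lie in $\Omega$. We will decrease $\delta_0$ once more in Step 3.

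Fix a smooth radial probability density $\chi$ supported in the unit disc, and let

$$
\omega_0(x)=\sum_i\frac{a_i}{r^2}\,\chi\Big(\frac{x-z_i-\varepsilon p_i/2}{r}\Big),\qquad r=\frac{\varepsilon^{\nu/2}}{4N}.
$$

This is a smooth $(\varepsilon,\nu)$-datum. Given $\delta\in[\varepsilon,\delta_0]$, define $T>0$ by $\varepsilon e^{\mu T}=L\delta$. Suppose, for a contradiction, that some solution has $\tau(\delta)>T$. From now on $t\in[0,T]$.

### Step 2. The moments

Let $\rho_i(x,t)=a_i^{-1}\omega(z_i(t)+x,t)$ for $|x|<\delta$, and $\rho_i=0$ elsewhere. For $|x|<\delta$ we have $u(z_i(t)+x,t)-\dot z_i=a_iK*\rho_i+F_i$, where

$$
F_i(x,t)=\sum_j\int\big[H_{ij}(z_i+x,z_j+y)-H_{ij}(z_i,z_j)\big]\rho_j(y,t)\,dy .
$$

Let $\phi$ be smooth. Test (1) against $\phi(x-z_i(t))$ times a cutoff that equals $1$ on $D(z_i(t),\delta_0)$ and is supported in $D(z_i(t),2\delta_0)$. This shows that $\int\phi\rho_i$ is Lipschitz in $t$. Since $K$ is odd, for almost every $t$,

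$$
\frac d{dt}\int\phi\rho_i=\int\nabla\phi\cdot F_i\,\rho_i+\frac{a_i}2\iint\big(\nabla\phi(x)-\nabla\phi(y)\big)\cdot K(x-y)\,\rho_i(x)\rho_i(y)\,dx\,dy. \tag{4}
$$

The integrals converge absolutely because $\alpha<2$. The double integral vanishes for $\phi=1,\ x_1,\ x_2,\ |x|^2$; in the last case this is because $x\cdot K(x)=0$.

Taking $\phi=1$ gives $\int\rho_i=1$. Then the bound $\sum_i|a_i|\,\|\rho_i\|_1=\|\omega(t)\|_1\le\sum_i|a_i|$ forces $\rho_i\ge0$. So each $\rho_i$ is a probability density on $D(0,\delta)$. Put

$$
b_i=\int x\,\rho_i,\qquad b=(b_1,\dots,b_N),\qquad I=\sum_i\int|x-b_i|^2\rho_i .
$$

Then $|b|^2+I=\sum_i\int|x|^2\rho_i\le N\delta^2$.

By (4), $\dot b_i=\int F_i\rho_i$. Expanding each $H_{ij}$ to first order, with remainder $O(|x|^2+|y|^2)$, gives

$$
\dot b=Ab+O(|b|^2+I). \tag{5}
$$

Next, $D_xF_i=S_i+O(\delta)$ on the convex set $D(0,\delta)$, which contains $b_i$. Using (4) and $\int(x-b_i)\rho_i=0$, we get

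$$
\dot I=2\sum_i\int(x-b_i)\cdot\big(F_i(x,t)-F_i(b_i,t)\big)\rho_i\,dx\le(2\kappa+C\delta)I. \tag{6}
$$

### Step 3. The differential inequality

Let $J=(\varepsilon e^{\mu t})^{2-\nu}I$ and $V=b\cdot Qb-J$. Since $\varepsilon e^{\mu t}\le L\delta\le1$ and $\nu\ge2$, we have $I\le J$. By (3), (5), (6) and $|b|\le\sqrt N\delta$,

$$
\frac d{dt}(b\cdot Qb)\ge2\mu\,b\cdot Qb+|b|^2-C\delta(|b|^2+J),\qquad \dot J\le(2\mu-\eta+C\delta)J .
$$

Therefore, if $\delta_0$ is small enough,

$$
\dot V-2\mu V\ \ge\ |b|^2+\eta J-C\delta(|b|^2+J)\ \ge\ 0 .
$$

Initially $b(0)=\varepsilon p/2$ and $J(0)\le\varepsilon^{2-\nu}Nr^2\le\varepsilon^2/16$, so $V(0)\ge\varepsilon^2/8$. Hence

$$
N\|Q\|\delta^2\ \ge\ V(T)\ \ge\ \frac{\varepsilon^2e^{2\mu T}}8\ =\ \frac{L^2\delta^2}8\ =\ \frac98N\|Q\|\delta^2 .
$$

This is a contradiction. So $\tau(\delta)\le T$, which is (2). $\qquad\blacksquare$

## 3. Proof of Theorem 2

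It remains to compute $\lambda$ and $\kappa$ in each case. In the plane, set $M_{ij}=M_{ji}=DK(z_i-z_j)$. Then

$$
(Ab)_i=\sum_{j\ne i}a_jM_{ij}(b_i-b_j),\qquad S_i=\sum_{j\ne i}a_jM_{ij}.
$$

For a unit vector $n$ and $s>0$, differentiation gives

$$
DK(sn)h=C_\alpha s^{-\alpha-1}\big(h-(\alpha+1)(n\cdot h)\,n\big)^\perp. \tag{7}
$$

### (a) Three stationary vortices

As in [D1], take $z_1=(-1,0)$, $z_2=(1,0)$, $z_3=0$, with intensities $(1,1,-m)$, where $m=2^{-\alpha}$. The configuration is stationary because $K$ is odd and $K(2x)=mK(x)$.

By (7), $M_{13}=M_{23}=M$ and $M_{12}=\frac m2M$, where $Mh=-C_\alpha(h_2,\alpha h_1)$. Therefore

$$
Ab=(mMw,\ mMw,\ 2Mw),\qquad w=b_3-\tfrac12(b_1+b_2).
$$

The vector $h=(1,-\sqrt\alpha)$ satisfies $Mh=C_\alpha\sqrt\alpha\,h$. So $(mh,mh,2h)$ is an eigenvector of $A$ with eigenvalue $\lambda=C_\alpha(2-m)\sqrt\alpha$. This already proves case 1 of Theorem A, with any sufficiently large $\nu$.

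To see that $\nu=3$ suffices, note that $S_1=S_2=-\frac m2M$ and $S_3=2M$. For every $h$ we have $h\cdot Mh=-(\alpha+1)C_\alpha h_1h_2$. Hence $\kappa=(\alpha+1)C_\alpha$, and for $1\le\alpha<2$,

$$
\frac{2\kappa}\lambda=\frac{2(\sqrt\alpha+1/\sqrt\alpha)}{2-m}\le\frac{3\sqrt2}{3/2}=2\sqrt2<3 .
$$

### (b) One vortex in a bounded domain

Identify $\mathbb R^2$ with $\mathbb C$. Let $c=\frac23$ and $\Phi(z)=z/(1-cz^2)$. The identity

$$
\Phi(z)-\Phi(\zeta)=\frac{(z-\zeta)(1+cz\zeta)}{(1-cz^2)(1-c\zeta^2)}
$$

shows that the holomorphic map $\Phi$ is injective on $|z|<\sqrt{3/2}$. So $\Omega=\Phi(D(0,1))$ is bounded and simply connected, with analytic boundary. It is a classical Neumann oval. Place a vortex of intensity $1$ at the origin.

For $x=\Phi(z)$ and $y=\Phi(\zeta)$, the Green function of $\Omega$ is $\frac1{2\pi}\ln\big|\frac{z-\zeta}{1-z\bar\zeta}\big|$. Since $z=x+O(|x|^3)$ and $\zeta=y+O(|y|^3)$,

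$$
2\pi\gamma(x,y)=\ln\left|\frac{(1-cz^2)(1-c\zeta^2)}{(1+cz\zeta)(1-z\bar\zeta)}\right|
=\operatorname{Re}\big(x\bar y-c(x^2+xy+y^2)\big)+O(|x|^4+|y|^4).
$$

Differentiating this Taylor expansion gives

$$
R(x,y)=-\frac1{6\pi}\big(4x_2+5y_2,\ 4x_1-y_1\big)+O(|x|^3+|y|^3).
$$

Thus the vortex is stationary, and

$$
Ah=-\frac1{2\pi}(3h_2,h_1),\qquad S_1h=-\frac2{3\pi}(h_2,h_1).
$$

So $A$ has the eigenvalue $\lambda=\frac{\sqrt3}{2\pi}$, and $\kappa=\frac2{3\pi}<\lambda$. Hence $\nu=2$ is allowed. This completes the proof of Theorem A.

### (c) Three vortices with $\nu=2$

Take the unit equilateral triangle $z_1=(\frac12,0)$, $z_2=(-\frac12,0)$, $z_3=(0,\frac{\sqrt3}2)$, with intensities $(1,1,-2)$. For $\alpha=1$, its instability as a point-vortex configuration is classical [S].

All sides have length $1$ and $\sum_ja_j=0$. Hence $f_i(z)=-C_\alpha(\sum_ja_jz_j)^\perp$ does not depend on $i$, and the triangle translates.

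Since $M_{ij}=M_{ji}$, we have $\sum_ia_i(Ab)_i=0$. So the subspace $E=\{b_1+b_2=2b_3\}$ is invariant under $A$. On $E$ put

$$
w=\tfrac12(b_1-b_2)=b_1-b_3=b_3-b_2 .
$$

Then $\frac12\big((Ab)_1-(Ab)_2\big)=Bw$, where $B=2M_{12}-M_{13}-M_{23}$. The map $b\mapsto w$ sends $E$ onto $\mathbb R^2$, so every eigenvalue of $B$ is an eigenvalue of $A$.

The unit vectors $n_{ij}=z_i-z_j$ satisfy

$$
2n_{12}n_{12}^\top-n_{13}n_{13}^\top-n_{23}n_{23}^\top=\tfrac32\operatorname{diag}(1,-1).
$$

By (7), it follows that $Bw=-\lambda(w_2,w_1)$ with $\lambda=\frac32(\alpha+1)C_\alpha$. So $\lambda$ is an eigenvalue of $A$.

Finally, let $h$ be a unit vector at angle $\theta$ from $n_{ij}$. By (7), $h\cdot M_{ij}h=-\frac\lambda3\sin2\theta$. The two sides at a vertex meet at the angle $\pi/3$. So for $\{i,j,k\}=\{1,2,3\}$,

$$
h\cdot S_ih=-\frac\lambda3\Big(a_j\sin2\theta+a_k\sin\big(2\theta\pm\tfrac{2\pi}3\big)\Big)\le\frac\lambda3\sqrt{a_j^2-a_ja_k+a_k^2}\le\frac{\sqrt7}3\,\lambda .
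$$

Thus $\kappa<\lambda$, and $\nu=2$ is allowed for every $\alpha\in[1,2)$. $\qquad\blacksquare$
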